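\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Shifted contact geometry, strict models, and Jacobi structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

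\begin{abstract}
We consider contact structures on $\N Q$-manifolds that are nondegenerate only in cohomology, and we determine, in every degree $n\geq 1$, which of them come from contact $\N Q$-manifolds in the strict sense. In even degrees they all do. In odd degrees, over a compact base, the only obstruction is a Maslov class. For $n\geq 2$ the result takes the form of a one-to-one correspondence, and for $n=1$ it characterizes the Dirac--Jacobi manifolds that embed transversally in Jacobi manifolds. We prove parallel results for shifted symplectic structures and Dirac manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{contact $\N Q$-manifold} is a nonnegatively graded manifold with a homogeneous contact structure and a homological vector field preserving it. Mehta \cite{mehta} proved that those of degree $1$, with fixed contact form, correspond bijectively to Jacobi manifolds, and that Poissonization then becomes symplectization. Grabowski \cite{grabowski} allowed an arbitrary line bundle and identified the objects of degree $2$ with contact Courant algebroids; see also \cite{vit:forms, cmm}.

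In these correspondences nondegeneracy is a strict condition, and it is not preserved by quasi-isomorphisms. The invariant condition, which is the one used in derived geometry \cite{ptvv, berktav, mtv}, is nondegeneracy on the cohomology of the tangent complex. We call the resulting objects \emph{$n$-shifted contact $\N Q$-manifolds}. They may have coordinates of arbitrarily high degree, and their contact forms need not have constant rank. For $n=1$ they include all Dirac--Jacobi structures.

In this paper we extend the theory to this larger class, in all degrees and for all line bundles. A \emph{strictification} of an $n$-shifted contact $\N Q$-manifold $\cM$ is a map to a contact $\N Q$-manifold that preserves $Q$ and the contact form and is a quasi-isomorphism on tangent complexes. Writing $M$ for the body of $\cM$, we prove the following (Theorems \ref{thm:main} and \ref{thm:correspondence}, Propositions \ref{prop:ko} and \ref{prop:realize}).
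\begin{itemize}
\item If $n$ is even, then a strictification always exists.
\item If $n$ is odd, then one exists if and only if an explicit Lagrangian subbundle is \emph{stably graphical}. For compact $M$ this is the vanishing of a class $\mu(\cM)$. If moreover the line bundle is trivial, then
\[
\mu(\cM)\in\begin{cases} KO^{-1}(M)/\eta\, KO^0(M), & n\equiv 1 \pmod 4,\\ KO^{1}(M), & n\equiv 3\pmod 4.\end{cases}
\]
For each odd $n\geq 3$, every class occurs.
\item If $n\geq 2$, then the body can be kept fixed. This gives a one-to-one correspondence between unobstructed $n$-shifted contact $\N Q$-manifolds up to equivalence and degree $n$ contact $\N Q$-manifolds up to stable isomorphism.
\end{itemize}
In degree $1$, Mehta's theorem describes the case where $\cM$ is already strict, and we use it to interpret the target of a strictification. The outcome is that a compact Dirac--Jacobi manifold is a submanifold of a Jacobi bundle, transverse to the leaves and with the induced structure, exactly when $\mu=0$. The same is true for Dirac and Poisson manifolds, and there is an obstructed example on $S^3$. The contact and symplectic statements fit into a diagram:
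\begin{equation}\label{diag}
\xymatrix@C=6em{
\fbox{$n$-shifted contact} \ar@{-->}[r]^-{\text{strictification}} \ar[d]_{\text{symplectization}} & \fbox{degree $n$ contact} \ar[d]^{\text{symplectization}}\\
\fbox{$n$-shifted symplectic} \ar@{-->}[r]^-{\text{strictification}} & \fbox{degree $n$ symplectic}}
\end{equation}
For a trivial line bundle, either dashed arrow exists if and only if the other does.

The closest earlier work is that of Pym and Safronov \cite{ps}, who classified shifted \emph{symplectic} $L_\infty$ algebroids for $n\leq 2$. They showed that strict nondegeneracy can always be achieved for $n=2$, and remarked that it is in general impossible for other shifts. Theorem \ref{thm:symplectic} settles this question for all $n\geq 3$ in the smooth category. Unlike them, we do not treat holomorphic or algebraic manifolds, nor higher symmetries. Maglio, Tortorella and Vitagliano \cite{mtv} studied $0$- and $1$-shifted contact Lie groupoids and related the latter to Dirac--Jacobi structures. The Darboux theorems of \cite{bbj, bg, berktav} are local and concern negative shifts; a Witt class already plays a role in \cite{bg}. Coisotropic embeddings of Dirac and Dirac--Jacobi manifolds were constructed in \cite{cz, vit:dj} when the null distribution has constant rank. We need no such hypothesis, but our embeddings need not be coisotropic.

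Several of our tools are borrowed. The pairs of \S\ref{sec:maslov} are formations, and their extraction from a complex is modeled on algebraic surgery \cite{ranicki}. The two groups displayed above are the odd $L$-groups of the algebra of real continuous functions on $M$, computed in \cite[Theorem B]{lns}. Lemma \ref{lemma:graphical} and Proposition \ref{prop:vanish} are linear versions of the generating function method and of the criterion of Giroux and Latour \cite{giroux, latour}. The orthogonal transformation attached to a Dirac structure was used as a topological invariant in \cite{am}, and quotients of $Q$-manifolds by the kernel of a presymplectic form appear in \cite{grigoriev}.

\subsection{Conventions}
We use the signs of \cite{mehta}. In particular, $\lie_Q$ anticommutes with $d$, and the \emph{degree} of a form is its internal degree. If $\varepsilon$ is the Euler vector field, then a closed form $\sigma$ of degree $k>0$ equals $\frac1k d\iota_\varepsilon\sigma$. All $\N$-manifolds are finite-dimensional. We write $\cI$ for the ideal generated by functions of positive degree, and ``along the body'' means modulo $\cI$.

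We use two standard facts about $\N$-manifolds \cite{bcm}. Every $\N$-manifold admits a splitting $C^\infty(\cM)\cong\Gamma(SE^*)$, where $E$ is a negatively graded vector bundle. Every involutive distribution is locally spanned by coordinate vector fields (the Frobenius theorem). Here a distribution is locally generated by homogeneous vector fields that are independent at each point of the body.

Complexes of vector bundles are bounded and of finite rank, and quasi-isomorphisms are understood fiberwise. An acyclic complex has the form $B\oplus\partial B$, with $\partial$ injective on $B$, so it is contractible. Consequently, an injective quasi-isomorphism $C\to C'$ identifies $C'$ with $C\oplus K$ for a contractible complex $K$.

\section{Shifted contact $\N Q$-manifolds}\label{sec:shifted}
This section contains the definitions and two operations, thickening and reduction, from which all our strictifications will be built. Throughout, $n\geq 1$.

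\subsection{Definition}
Fix a line bundle $L\to M$, and put $V^\vee=\operatorname{Hom}(V,L)$ for any vector bundle $V$. A \emph{pairing of degree $k$} on a complex $(C,\partial)$ is an $L$-valued bilinear form $b$ that vanishes unless $|u|+|v|=-k$ and satisfies $b(u,v)=-(-1)^{|u||v|}b(v,u)$. Pairings form a complex, with
\[
\delta b(u,v)=b(\partial u,v)+(-1)^{|u|}b(u,\partial v).
\]
A $\delta$-closed pairing $\omega$ of degree $n$ defines a chain map $\omega^\flat\colon C^{k}\to (C^{-n-k})^\vee$, $u\mapsto\omega(u,\cdot)$, to the shifted dual complex. We call $(C,\omega)$ a \emph{Poincar\'e complex} if $\omega^\flat$ is a quasi-isomorphism.

Let $\wt M=L^*\setminus 0$, a principal $\R^\times$-bundle with infinitesimal generator $Z$. For an $\N$-manifold $\cM$ with body $M$, let $\wt\cM=\cM\times_M\wt M$. A form on $\wt\cM$ has \emph{weight one} if each $r\in\R^\times$ pulls it back to $r$ times itself. The $L$-valued $1$-forms on $\cM$ are the weight one $1$-forms $\alpha$ with $\iota_Z\alpha=0$. They correspond bijectively to closed $2$-forms of weight one, by
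\[
\omega=d\alpha,\qquad \alpha=\iota_Z\omega .
\]
We pass freely between $\alpha$ and $\omega$.

Let $Q$ be an invariant homological vector field on $\wt\cM$. Equivalently, $Q$ is a homological vector field on $\cM$ with a lift to a square-zero derivation of $L$. The \emph{tangent complex} is
\[
C=(T\wt\cM|_{\wt M})/\R^\times,\qquad \partial=[Q,\cdot].
\]
It is a complex of vector bundles on $M$ in degrees $\leq0$, and $C^0$ is the bundle $DL$ of derivations of $L$. A weight one $2$-form $\sigma$ of degree $k$ induces the pairing $\sigma_M(X,Y)=(-1)^{|X|}\iota_X\iota_Y\sigma|_{\wt M}$. Since $Q(\iota_X\iota_Y\sigma)\in\cI$, the Cartan relations give
\begin{equation}\label{eqn:delta}
(\lie_Q\sigma)_M=(-1)^{k+1}\delta\sigma_M .
\end{equation}
We write $\omega$ for $\omega_M$ when no confusion can result.

\begin{definition}
An \emph{$n$-shifted contact $\N Q$-manifold} over $(M,L)$ is a triple $(\cM,Q,\alpha)$ as above, where $\alpha$ has degree $n$, $\lie_Q\alpha=0$, and $(C,\omega)$ is a Poincar\'e complex. It is \emph{strict} if $\omega^\flat$ is an isomorphism.
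\end{definition}

Strictness means that $\omega$ is symplectic. The strict objects are therefore the degree $n$ contact $\N Q$-manifolds of \cite{mehta, grabowski} with line bundle $L$. A trivialization of $L$ is a choice of contact form.

\begin{remark}
Nothing is gained by letting $\omega$ be closed only up to homotopy. Suppose that $\omega_2+\omega_3+\cdots$ is a $(d+\lie_Q)$-closed sum of $p$-forms $\omega_p$ of weight one. Since $[d+\lie_Q,\iota_Z]=\id$ on such forms, the sum is cohomologous in $\Omega^{\geq2}$ to $d\iota_Z\omega_2$.
\end{remark}

A \emph{morphism} $f\colon\cM\to\cN$ is an equivariant map $\wt\cM\to\wt\cN$ relating the homological vector fields. It identifies $L$ with the pullback of the line bundle of $\cN$, and it induces a chain map $C_\cM\to f^*C_\cN$. We call $f$ \emph{\'etale} if this chain map is a quasi-isomorphism. We call $f$ a \emph{quasi-isomorphism} if it is \'etale and is the identity on $\wt M$.

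\begin{definition}
A \emph{strictification} of $\cM$ is an \'etale morphism $f\colon\cM\to\cN$ with $\cN$ strict and $f^*\alpha_\cN=\alpha_\cM$. \emph{Equivalence} over $(M,L)$ is the relation generated by quasi-isomorphisms $f\colon\cM_0\to\cM_1$ such that $\alpha_0=f^*\alpha_1+\lie_Q\beta$ for some $L$-valued $1$-form $\beta$ of degree $n-1$.
\end{definition}

\subsection{Thickening}
Let $U\to M$ be a graded vector bundle in degrees $\leq 0$, and let $\cU$ be its total space, viewed as an $\N$-manifold. Using the map $\wt\cM\to T[1]M$ given by $dx\mapsto Qx$, define
\[
\wt\cM_U=\wt\cM\times_{T[1]M}T[1]\cU .
\]
Locally, we have adjoined to $\cM$ the fiber coordinates $u^a$ of $U$ and further coordinates $\dot u^a=Qu^a$. The body of $\cM_U$ is the total space of $U^0$. The projection $p\colon\cM_U\to\cM$ and the zero section $j\colon\cM\to\cM_U$ are \'etale. Along $M$, the tangent complex is $C\oplus(\dot U\oplus U)$, where $\partial\colon\dot U\to U$ is an isomorphism.

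\begin{lemma}\label{lemma:thicken}
Let $b$ be a pairing of degree $n-1$ on $C\oplus U$ that vanishes on $C\otimes C$, and extend it by zero on $\dot U$. Then $\cM_U$ has an $n$-shifted contact structure $\omega'$ with $j^*\omega'=\omega$, whose pairing along $M$ is $(\omega\oplus 0)+\delta b$.
\end{lemma}
\begin{proof}
Since $b$ vanishes on $C\otimes C$, over a small open subset of $M$ there is a weight one $1$-form $\beta=\sum u^a\gamma_a$ of degree $n-1$ such that $d\beta$ induces $b$ along $M$. These local forms vanish along $j(\cM)$, so patching them with a partition of unity does not affect the pairing. We obtain a global $\beta$ with $(d\beta)_M=b$ and $j^*\beta=0$. Put
\begin{equation}\label{eqn:thicken}
\omega'=p^*\omega+(-1)^n\lie_Q d\beta .
\end{equation}
This form is closed and $Q$-invariant. By \eqref{eqn:delta}, it has the required pairing along $M$. At every point of the body of $\cM_U$ it induces the same pairing on cohomology as $p^*\omega$, and that pairing is nondegenerate because $p$ is \'etale.
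\end{proof}

We say that $\omega$ is \emph{full in degree $k$} if $\omega^\flat\colon C^{k-n}\to(C^{-k})^\vee$ is surjective. For tangent complexes this is automatic when $k<0$.

\begin{lemma}\label{lemma:full}
There is a thickening of $\cM$, with body $M$, that is full in all degrees $k\leq \frac n2-1$.
\end{lemma}
\begin{proof}
Let $U$ be the sum of the bundles $(C^{-k})^\vee$ for $0\leq k\leq\frac n2-1$, with $(C^{-k})^\vee$ placed in degree $k+1-n\leq-\frac n2$. Let $b(u,c)=u(c)$ for $u\in U$ and $c\in C$, and let $b$ vanish on $U\otimes U$ and $C\otimes C$. Thickening does not change $C^{-k}$ for $k<\frac n2$. If $\dot u\in\dot U$ and $\partial\dot u=u$, then $\omega'(\dot u,c)=\delta b(\dot u,c)=u(c)$ for all $c\in C$.
\end{proof}

\subsection{Reduction}
Fullness below the middle degree forces the form $\omega$, and not only its pairing, to have constant rank.

\begin{lemma}\label{lemma:kernel}
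If a Poincar\'e complex is full in all degrees $k<\frac n2$, then $F=\ker\omega^\flat$ is an acyclic complex of subbundles, concentrated in degrees $\leq-\frac n2$.
\end{lemma}
\begin{proof}
Work first at a point. By fullness, the cokernel $R$ of $\omega^\flat$ lies in degrees $\geq-\frac n2$. By transposition, $F$ lies in degrees $\leq-\frac n2$. Since $\omega^\flat$ is a quasi-isomorphism, $H^i(F)\cong H^{i-2}(R)$ for all $i$, so $F$ is acyclic. In degrees $<-\frac n2$, $F$ is the kernel of a surjective bundle map. If $n$ is even, then acyclicity shows that $F^{-n/2}$ has constant rank too.
\end{proof}

\begin{prop}\label{prop:reduce}
If $\cM$ is full in all degrees $k<\frac n2$, then it has a strictification that is a quasi-isomorphism.
\end{prop}
\begin{proof}
We work locally on $M$, with invariant vector fields and forms of weight one. Let $\gamma$ be a $1$-form of degree $k<\frac n2$. By fullness, there is a vector field $Y_0$ of degree $k-n$ with $\iota_{Y_0}\omega=\gamma$ along the body. We claim that any such $Y_0$ agrees along the body with a vector field $Y$ such that $\iota_Y\omega=\gamma$. This is clear for $k<0$, when both sides vanish. In general, $\gamma-\iota_{Y_0}\omega=\sum f_a\gamma_a$ with $|f_a|>0$ and $|\gamma_a|<k$. By induction $\gamma_a=\iota_{Y_a}\omega$, and we take $Y=Y_0+\sum f_aY_a$.

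Call $X$ \emph{null} if $\iota_X\omega=0$. Since $d\omega=0$ and $\lie_Q\omega=0$, null vector fields are closed under brackets and under $[Q,\cdot]$. The claim, with $\gamma=0$, shows that each section of $F$ of degree $<-\frac n2$ extends to a null vector field. By Lemma \ref{lemma:kernel}, a section of $F^{-n/2}$ is the image under $\partial$ of a section of $F$, so it extends to a null vector field of the form $[Q,X]$.

Choose null vector fields $X_i$ extending a homogeneous frame of $F$, and complete them to a frame by vector fields $Y_a$. The matrix $(\iota_{Y_a}\iota_{Y_b}\omega)$ is invertible modulo $\cI$. It is block triangular with respect to degree, so it is invertible. Hence the $X_i$ generate all null vector fields. They have negative degree, so they define an involutive distribution on $\cM$.

By the Frobenius theorem, this distribution is locally spanned by the derivatives in some of the coordinates of positive degree. The functions that it annihilates therefore form the structure sheaf of an $\N$-manifold $\cN$ with body $M$. The vector field $Q$ preserves the distribution, and $\iota_X\omega=\lie_X\omega=0$ for null $X$, so $Q$ and $\omega$ descend to $\wt\cN$. The tangent complex of $\cN$ is $C/F$. Thus $\cN$ is strict, and the projection is a quasi-isomorphism because $F$ is acyclic.
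\end{proof}

When $n$ is even, Lemma \ref{lemma:full} supplies the hypothesis of Proposition \ref{prop:reduce}. When $n=2m+1$, it misses the single degree $k=m$.

\section{The Maslov class}\label{sec:maslov}
We now identify the obstruction to fullness in the missing degree. In this section, $n=2m+1$ and $s=(-1)^{m+1}$.

\subsection{Lagrangian pairs}
Given a vector bundle $V$, equip $V\oplus V^\vee$ with the $L$-valued form
\[
\langle(v,\xi),(v',\xi')\rangle=\xi(v')-s\,\xi'(v).
\]
A \emph{pair} $(V,G)$ consists of $V$ and a subbundle $G=G^\perp$ of $V\oplus V^\vee$. Isomorphisms of pairs are induced by isomorphisms of $V$, and homotopies are smooth deformations of $G$. The pairs $(U,U)$ and $(U,U^\vee)$ are called \emph{trivial}.

In this subsection, a \emph{form} on $V$ is an $L$-valued bilinear form with $b(v,v')=s\,b(v',v)$. Its graph $\gr(b)=\{(v,b(v,\cdot))\}$ is Lagrangian. A form $b$, and a map $\pi\colon V^\vee\to V$ with $\xi(\pi\xi')=s\,\xi'(\pi\xi)$, define isometries
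\[
e^b(v,\xi)=(v,\xi+b(v,\cdot)),\qquad e^\pi(v,\xi)=(v+\pi\xi,\xi).
\]

\begin{definition}
A pair $(V,G)$ is \emph{stably graphical} if there are a vector bundle $U$ and a form $b$ on $V\oplus U$ such that $(G\oplus U)\cap\gr(b)=0$. Explicitly, the requirement is that
\begin{equation}\label{eqn:graphical}
b((v,u),\cdot)=(\xi,0)\ \text{ and }\ (v,\xi)\in G\quad\Longrightarrow\quad (v,u)=0.
\end{equation}
\end{definition}
Equivalently, $e^{-b}(G\oplus U)$ is a graph over $(V\oplus U)^\vee$.

\begin{lemma}\label{lemma:graphical}
The property of being stably graphical is preserved by
\begin{enumerate}
\item isomorphisms, the maps $e^b$, and the addition or removal of trivial pairs;
\item the maps $e^\pi$;
\item homotopies, if $M$ is compact.
\end{enumerate}
Moreover, the form in \eqref{eqn:graphical} can be chosen to vanish on $V\otimes V$.
\end{lemma}
\begin{proof}
(1) The statements about isomorphisms and $e^b$ are immediate, and the property is preserved by direct sums. The pair $(W,W^\vee)$ satisfies \eqref{eqn:graphical} with $U=0$ and $b=0$. The pair $(W,W)$ satisfies it with $U=W^\vee$ and the hyperbolic form. If $(V,G)\oplus(W,W)$ satisfies \eqref{eqn:graphical} with $(U,b)$, then $(V,G)$ does so with $(W\oplus U,b)$. If $(V,G)\oplus(W,W^\vee)$ satisfies it with $(U,b)$, then $(V,G)$ does so with $(U,b|_{V\oplus U})$, since $G\oplus W^\vee$ places no condition on the $W^\vee$-component.

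(2) Let $(U,b)$ satisfy \eqref{eqn:graphical} for $G$. Put $\hat U=V\oplus U\oplus V^\vee$, write elements of $V\oplus\hat U$ as $x=(v,y,u,\zeta)$, and define a form by
\[
\hat b(x,x')=b((y,u),(y',u'))+\zeta(v'-y')+s\,\zeta'(v-y-\pi\zeta).
\]
The equation $\hat b(x,\cdot)=(\xi,0)$ says that
\[
\zeta=\xi,\qquad b((y,u),\cdot)=(\xi,0),\qquad v=y+\pi\xi .
\]
If also $(v,\xi)\in e^\pi G$, then $(y,\xi)\in G$. Hence $(y,u)=0$, and then $\xi=0$ and $x=0$. So $(\hat U,\hat b)$ satisfies \eqref{eqn:graphical} for $e^\pi G$. Since $\hat b$ vanishes on $V\otimes V$, the case $\pi=0$ proves the last assertion of the lemma.

(3) By Witt's theorem, isometries act transitively on the Lagrangian subspaces of each fiber. By homotopy lifting, a homotopy has the form $G_t=g_tG_0$ for a path of bundle isometries with $g_0=\id$. Since $M$ is compact, we can subdivide $[0,1]$ so that each $g=g_{t_{i+1}}g_{t_i}^{-1}$ has an invertible component $V\to V$. Then $gV=\gr(b)$ for some form $b$, and $e^{-b}g$ restricts to an automorphism $a$ of $V$. An isometry fixing $V$ pointwise is of the form $e^\pi$, so $g=e^b\,a\,e^\pi$. Now apply (1) and (2).
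\end{proof}

Let $W_s(M,L)$ be the monoid of pairs under direct sum, modulo isomorphisms, homotopies, and the addition of trivial pairs.

\begin{prop}\label{prop:vanish}
A stably graphical pair represents $0$ in $W_s(M,L)$. If $M$ is compact, then the converse holds.
\end{prop}
\begin{proof}
If $(V,G)$ is stably graphical, then $G\oplus U=e^be^\pi(V\oplus U)^\vee$ for some $b$ and $\pi$, and scaling both to zero gives a homotopy to a trivial pair. The converse follows from Lemma \ref{lemma:graphical}, since the zero pair is stably graphical.
\end{proof}

\begin{prop}\label{prop:ko}
If $M$ is compact and $L$ is trivial, then
\[
W_{1}(M,L)\cong KO^1(M),\qquad W_{-1}(M,L)\cong KO^{-1}(M)/\eta\, KO^0(M),
\]
where $\eta$ generates $KO^{-1}(\mathrm{pt})=\Z/2$.
\end{prop}
\begin{proof}
After adding a pair $(U,U^\vee)$, we can trivialize $V$ and view $G$ as a map from $M$ to a Lagrangian Grassmannian. We stabilize by adding $(\R,\R^\vee)$. Any two choices differ stably by a change of trivialization $a\colon M\to GL(k)$. This does not affect the stable homotopy class, since $a\oplus a^{-1}$ is homotopic to the identity and acts on $G\oplus(\R^k)^\vee$ in the same way as $a\oplus 1$. Hence pairs modulo isomorphisms, homotopies and the pairs $(U,U^\vee)$ are homotopy classes of maps to the stable Lagrangian Grassmannian.

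For $s=1$ this space is $\mathrm U/\mathrm O$, which represents $KO^1$. A metric on $U$ gives a rotation from $(U,U)$ to $(U,U^\vee)$, so there are no further relations. For $s=-1$ the space is $\mathrm O$, which represents $KO^{-1}$; an orthogonal matrix $a$ corresponds to
\begin{equation}\label{eqn:cayley}
\{((1-a)x,\tfrac12(1+a)x): x\in\R^k\}.
\end{equation}
The pair $(U,U)$ corresponds to the automorphism $-1$ of $U$, whose class is $\eta\cdot[U]$.
\end{proof}

\subsection{The pair of a Poincar\'e complex}
Let $(C,\omega)$ be a Poincar\'e complex of degree $2m+1$. Put $V=C^{-m}$ and
\begin{equation}\label{eqn:G}
G=\{(\partial c,\ \omega(c,\cdot)+w\circ\partial): c\in C^{-m-1},\ w\in(C^{-m+1})^\vee\}\subseteq V\oplus V^\vee .
\end{equation}

\begin{lemma}\label{lemma:pair}
$(V,G)$ is a pair. If $\omega$ is full in degree $m-1$, then it is full in degree $m$ if and only if $G\cap V=0$.
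\end{lemma}
\begin{proof}
For $c,c'\in C^{-m-1}$, the equation $\delta\omega=0$ gives $\omega(c,\partial c')=s\,\omega(c',\partial c)$. Together with $\partial^2=0$, this shows that $G$ is isotropic.

Now work at a point, and let $(v,\xi)\in G^\perp$. Then $\partial v=0$, and $\xi(\partial c)=s\,\omega(c,v)$ for all $c$. Thus $v$ pairs to zero with all cocycles, so $v=\partial c_0$ by nondegeneracy on cohomology. After subtracting an element of $G$, we may assume that $v=0$, so that $\xi$ vanishes on coboundaries. By nondegeneracy again, there is a cocycle $c_1$ such that $\xi-\omega(c_1,\cdot)$ vanishes on all cocycles, and hence is of the form $w\circ\partial$. So $G=G^\perp$. In particular, $G$ is the image of a bundle map of constant rank.

If $\omega$ is full in degree $m-1$, then each $w$ is $\omega(c',\cdot)$ for some $c'$, and $w\circ\partial=\pm\omega(\partial c',\cdot)$. The terms $w\circ\partial$ in \eqref{eqn:G} are then redundant. Fullness in degree $m$ therefore means that $G\to V^\vee$ is onto, and the two bundles have equal rank.
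\end{proof}

\begin{lemma}\label{lemma:invariance}
Replacing $\omega$ by $\omega+\delta b$ replaces $G$ by $e^{b|_V}G$. If $f\colon C\to C'$ is a quasi-isomorphism of Poincar\'e complexes and $f^*\omega'-\omega$ is $\delta$-exact, then the two pairs are related by the operations in Lemma \ref{lemma:graphical}(1).
\end{lemma}
\begin{proof}
We have $\delta b(c,v)=b(\partial c,v)\pm b(c,\partial v)$, and the second term can be absorbed in $w$. This proves the first statement.

Let $i\colon C\to K'$ be the inclusion in the cone of $\id_C$. Then $(f,i)\colon C\to C'\oplus K'$ is an injective quasi-isomorphism, so $C'\oplus K'\cong C\oplus K$ with $K$ contractible. The pairings $\omega'\oplus0$ and $\omega\oplus0$ have cohomologous restrictions to $C$. Since the inclusion of $C$ is a homotopy equivalence, they differ by some $\delta b$. It remains to compute the pair of a contractible complex $K$ with the zero pairing. If $K^{-m}=B\oplus B'$, where $B$ is the image of $\partial$, then this pair is $(B,B)\oplus(B',B'^\vee)$.
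\end{proof}

\begin{definition}
For odd $n$, the \emph{pair of} an $n$-shifted contact $\N Q$-manifold $\cM$ is the pair \eqref{eqn:G} of its tangent complex. Its class $\mu(\cM)\in W_s(M,L)$ is the \emph{Maslov class} of $\cM$.
\end{definition}

By Lemma \ref{lemma:invariance}, both $\mu(\cM)$ and the property that the pair is stably graphical are invariant under equivalence.

\section{Strict models}\label{sec:strict}

\subsection{Existence}
Call $\cM$ \emph{unobstructed} if $n$ is even, or if $n$ is odd and the pair of $\cM$ is stably graphical. For odd $n$ and compact $M$, Proposition \ref{prop:vanish} says that $\cM$ is unobstructed if and only if $\mu(\cM)=0$.

\begin{thm}\label{thm:main}
For $n\geq1$, an $n$-shifted contact $\N Q$-manifold has a strictification if and only if it is unobstructed. If $n\geq2$, then the strictification can be chosen to be a quasi-isomorphism. If $n=1$, then it can be chosen so that its map on bodies is the inclusion of $M$ in a neighborhood of the zero section of a vector bundle, with line bundle pulled back from $M$.
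\end{thm}
\begin{proof}
For even $n$, combine Lemma \ref{lemma:full} and Proposition \ref{prop:reduce}. So let $n=2m+1$.

Suppose that $f\colon\cM\to\cN$ is a strictification. By Lemma \ref{lemma:pair}, the pair of $f^*C_\cN$ satisfies $G\cap V=0$, which is \eqref{eqn:graphical} with $U=0$ and $b=0$. By Lemma \ref{lemma:invariance}, $\cM$ is unobstructed.

Conversely, let $\cM$ be unobstructed. By Lemmas \ref{lemma:full} and \ref{lemma:invariance}, we may assume that it is full in degrees $k<m$. By Lemma \ref{lemma:graphical}, we can choose $(U,b)$ satisfying \eqref{eqn:graphical} with $b$ zero on $V\otimes V$. Place $U$ in degree $-m$. Then $-b$, extended by zero, is a pairing of degree $n-1$ on $C\oplus U$, and we apply Lemma \ref{lemma:thicken} to it.

The thickening is still full in degrees $k<m$, since the bundles $C^{-k}$ are unchanged and $\omega'$ restricts to $\omega$. By Lemma \ref{lemma:invariance}, its pair along $M$ is $(V\oplus U,e^{-b}(G\oplus U))$. This Lagrangian subbundle meets $V\oplus U$ trivially, so Lemma \ref{lemma:pair} gives fullness in degree $m$ along $M$. If $m>0$, then $M$ is the whole body. If $m=0$, then we restrict to the open neighborhood of $M$ in $U$ where fullness holds. Proposition \ref{prop:reduce} now gives a strictification of the thickening, which we compose with $j$.
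\end{proof}

\subsection{The correspondence}
In this subsection $n\geq2$, and everything lies over a fixed $(M,L)$. An \emph{enlargement} is a quasi-isomorphism that preserves the contact forms and is injective on tangent complexes, so that it is an embedding. Two strict objects are \emph{stably isomorphic} if they have a common strict enlargement. The following lemma is a variant of homotopy transfer (compare \cite[\S2.3]{ps}).

\begin{lemma}\label{lemma:retract}
For every enlargement $j\colon\cM\to\cP$, there is a morphism $r\colon\cP\to\cM$ with $rj=\id$.
\end{lemma}
\begin{proof}
Write $C_\cP=C\oplus K$, with $K$ contractible and in negative degrees. Let $E=C/C^0$, choose a splitting $C^\infty(\cM)\cong\Gamma(SE^*)$, and let $\cJ=\ker j^*$. By lifting $\Gamma(E^*)$ through $j^*$, we obtain a map of $\N$-manifolds $r$ over $M$ with $rj=\id$, whose linear part is the projection along $K$. Extend it by the identity of $\wt M$.

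The operator $D=Qr^*-r^*Q$ is a derivation along $r^*$ with values in $\cJ$, and $QD+DQ=0$. Since the linear part of $r$ is a chain map, $D$ annihilates functions on $\wt M$ and sends $\cI$ to $\cI^2$. Suppose that $D(\cI)\subseteq\cI^k$ with $k\geq2$. Then $D(\cI^2)\subseteq\cI^{k+1}$, so $D$ induces a bundle map
\[
\bar D\colon E^*\to J_k=\ker\bigl(S^k(E\oplus K)^*\to S^kE^*\bigr),
\]
which anticommutes with the differentials induced by $Q$. The complex $J_k$ is contractible, so $\bar D=hQ-Qh$ for a bundle map $h\colon E^*\to J_k$ of degree $0$. Lift $h$ to a $C^\infty(M)$-linear map $\Gamma(E^*)\to\cJ\cap\cI^k$, and add it to $r^*$ on generators. The new $r$ is a retraction with the same linear part, and $D(\cI)\subseteq\cI^{k+1}$. The degrees of the generators are bounded, and $\cI^k$ lies in degrees $\geq k$, so $D=0$ after finitely many steps.
\end{proof}

\begin{lemma}\label{lemma:common}
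Equivalent $n$-shifted contact $\N Q$-manifolds have a common enlargement.
\end{lemma}
\begin{proof}
First let $f\colon\cM_0\to\cM_1$ be a quasi-isomorphism with $\alpha_0=f^*\alpha_1+\lie_Q\beta$. A splitting identifies $\cM_0$ with the total space $\cU$ of a negatively graded vector bundle. Let $\cP=(\cM_1)_U$, let $q\colon\cP\to\cU=\cM_0$ be the natural map of $\N$-manifolds, and put $\alpha_\cP=p^*\alpha_1+\lie_Qq^*\beta$. The map $qj$ factors through $M$, and $\beta$ has positive degree, so $j^*\alpha_\cP=\alpha_1$. Hence $\cP$ is $n$-shifted contact and $j$ is an enlargement.

The map $f$ and the section $Q\colon\cM_0\to T[1]\cM_0$ define a morphism $j_0\colon\cM_0\to\cP$ with $pj_0=f$ and $qj_0=\id$. These identities show that $j_0$ is a quasi-isomorphism, that it is injective on tangent complexes, and that $j_0^*\alpha_\cP=\alpha_0$.

It remains to see that having a common enlargement is a transitive relation. Let $j_i\colon\cM\to\cP_i$, for $i=0,1$, be enlargements, and let $r_i$ be retractions as in Lemma \ref{lemma:retract}. They are submersions, so we can form $\cP=\cP_0\times_\cM\cP_1$, with tangent complex $C\oplus K_0\oplus K_1$. Equip $\cP$ with the sum of the pullbacks of $\alpha_{\cP_0}$, $\alpha_{\cP_1}$ and $-\alpha_\cM$. Then $(\id,j_1r_0)\colon\cP_0\to\cP$ and $(j_0r_1,\id)\colon\cP_1\to\cP$ are enlargements.
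\end{proof}

Suppose now that two strict objects $\cN_0$ and $\cN_1$ are equivalent. They have a common enlargement $\cP$, which is unobstructed by Lemma \ref{lemma:invariance}. Theorem \ref{thm:main} gives a strictification $\cP\to\cN$ over $(M,L)$. The composites $\cN_i\to\cN$ preserve nondegenerate pairings, so they are injective on tangent complexes. Hence $\cN_0$ and $\cN_1$ are stably isomorphic. The converse is clear, and with Theorem \ref{thm:main} we arrive at the correspondence.

\begin{thm}\label{thm:correspondence}
For $n\geq2$ and any $(M,L)$, there is a one-to-one correspondence between equivalence classes of unobstructed $n$-shifted contact $\N Q$-manifolds and stable isomorphism classes of degree $n$ contact $\N Q$-manifolds.
\end{thm}

\begin{remark}
For a strict object of degree $2$, the ranks of $C^0$ and $C^{-2}$ are $\dim M+1$. An enlargement preserves the Euler characteristic of $C$, so an enlargement between two such objects is an isomorphism. By \cite{grabowski}, equivalence classes of $2$-shifted contact $\N Q$-manifolds are therefore isomorphism classes of contact Courant algebroids. No twisting occurs, in contrast to the symplectic case \cite{ps}.
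\end{remark}

\subsection{Obstructed examples}

\begin{prop}\label{prop:realize}
For $n=2m+1\geq3$, every pair $(V,G)$ over $(M,L)$ is the pair of an $n$-shifted contact $\N Q$-manifold.
\end{prop}
\begin{proof}
Let $E$ be the complex $G\to V$, $(v,\xi)\mapsto v$, in degrees $-m-1$ and $-m$, with the pairing $((v,\xi),v')\mapsto\xi(v')$. Since $G$ is Lagrangian, $E$ is a Poincar\'e complex, and its pair is $(V,G)$. Let $\cE$ be the total space of $E$. The differential of $E$ defines a linear homological vector field $Q$ on $\wt\cE$, tangent to the fibers of $\wt\cE\to\wt M$. Using a connection, choose a weight one $1$-form, quadratic in the fiber coordinates, whose differential $\omega_0$ restricts on each fiber to the constant form given by the pairing.

The closed form $\sigma=\lie_Q\omega_0$ has degree $n+1$, and it restricts to zero on the fibers because the pairing is $\delta$-closed. So $\gamma=\frac1{n+1}\iota_\varepsilon\sigma$ satisfies $d\gamma=\sigma$ and has the form $\sum\gamma_i\,dx^i$, where the $x^i$ are coordinates on $\wt M$. The form $\lie_Q\gamma=\sum Q(\gamma_i)\,dx^i$ is closed, has positive degree, and is annihilated by $\iota_\varepsilon$. It is therefore zero.

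Let $\wt\cM=\wt\cE\times_{\wt M}T^*[n]\wt M$, where $\R^\times$ acts so that the Liouville form $\lambda=\sum p_i\,dx^i$ has weight one. Extend $Q$ by $Qp_i=-\gamma_i$, that is, by $\lie_Q\lambda=-\gamma$. Then $Q$ is invariant and homological, and $\lie_Qd\lambda=\sigma$. Hence $\omega=\omega_0-d\lambda$ is $Q$-invariant. The $\gamma_i$ are quadratic in the fiber coordinates, so the tangent complex is the orthogonal sum of $E$ and of $DL\oplus(DL)^\vee$. The latter summand lies in degrees $0$ and $-n$, has zero differential, and is nondegenerate. Since $m\geq1$, it does not contribute to \eqref{eqn:G}.
\end{proof}

\begin{example}
Take $n=3$, $M=\R/\pi\Z$ and $V=L=M\times\R$, and let $G_t\subset\R^2$ be the line at angle $t$. The Maslov class generates $KO^1(S^1)=\Z$, so the $3$-shifted contact $\N Q$-manifold given by Proposition \ref{prop:realize} has no strictification.

The same pair over $M=\R$ is null-homotopic, but it is still not stably graphical. Indeed, consider Maslov indices \cite{rs} on $[0,T]$ relative to $(V\oplus U)^\vee$. That of $\gr(b_t)$ is zero, and that of $G_t\oplus U$ is unbounded in $T$, whereas the indices of two everywhere transverse paths differ by an amount bounded in terms of the rank. So compactness cannot be dropped from the criterion $\mu=0$.
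\end{example}

\subsection{The case $n=1$}\label{sec:one}
Here $s=-1$ and $(DL)^\vee=J^1L$. By \cite{mehta, grabowski}, the strict objects are Jacobi bundles, or Jacobi manifolds if $L$ is trivialized. Their pairs are the graphs of the Jacobi structures $J^1L\to DL$, up to an overall sign.

A Dirac structure $A\subset TM\oplus T^*M$ is a Lie algebroid, and the pullback to $A[1]$ of the canonical form on $T^*[1]M$ is $Q$-invariant \cite{vit:forms, ps}. The tangent complex is $A\to TM$, and we fix the sign of the form so that the pairing is $((v,\xi),v')\mapsto\xi(v')$. A \emph{Dirac--Jacobi structure} $A\subset DL\oplus J^1L$ amounts to a homogeneous Dirac structure on $\wt M$ \cite[Appendix]{vit:dj}. Thus $A[1]$ is a $1$-shifted contact $\N Q$-manifold, whose pair is $(DL,A)$.

Let $(N,L_N)$ be a Jacobi bundle with graph $G_N$. Let $f\colon M\to N$ be a map with an identification $L\cong f^*L_N$, and write $f_*\colon DL\to f^*DL_N$ for the induced map. The image of $f_*$ contains the identity derivation, so $f$ is transverse to the characteristic leaves if and only if $f_*(DL)$ and the projection of $G_N$ span $f^*DL_N$. In that case, the \emph{induced} Dirac--Jacobi structure is
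\[
f^!G_N=\{(v,\zeta\circ f_*):(f_*v,\zeta)\in G_N\}.
\]

\begin{thm}\label{thm:jacobi}
For a Dirac--Jacobi structure $A$ on $(M,L)$, the following are equivalent:
\begin{enumerate}
\item $A$ is induced from a Jacobi bundle by an embedding transverse to the leaves;
\item $A$ is induced from a Jacobi bundle by a map transverse to the leaves;
\item $(DL,A)$ is stably graphical.
\end{enumerate}
If $M$ is compact, then these hold if and only if $\mu(A[1])=0$. If $L$ is trivial, then the Jacobi bundle can be taken to be a Jacobi manifold.
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2). If $(0,\zeta)\in G_N$ and $\zeta\circ f_*=0$, then $\zeta=0$ by transversality. So $A$ is the fiber product of $DL$ and $f^*G_N$ over $f^*DL_N$. By transversality again, the resulting map from $A\to DL$ to $f^*(G_N\to DL_N)$ is a quasi-isomorphism. It preserves the pairings, so Lemma \ref{lemma:invariance} gives (3).

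Assume (3). Theorem \ref{thm:main} gives a strictification covering an embedding $f$, and its target is a Jacobi bundle. Surjectivity on $H^0$ says that $f$ is transverse to the leaves. The chain map preserves the pairings, so it sends $(v,\xi)\in A$ to an element $(f_*v,\zeta)\in G_N$ with $\xi=\zeta\circ f_*$. Hence $A\subseteq f^!G_N$. Since $A$ is Lagrangian and $f^!G_N$ is isotropic, they are equal. The last two statements follow from Proposition \ref{prop:vanish} and Theorem \ref{thm:main}.
\end{proof}

\section{Symplectization}
An \emph{$n$-shifted symplectic structure} on an $\N Q$-manifold $\cM$ \cite{ptvv, ps} is a $(d+\lie_Q)$-closed sum $\omega=\omega_2+\dots+\omega_{n+2}$, where $\omega_p$ is a $p$-form of degree $n+2-p$, such that $(T\cM|_M,\omega_2)$ is a Poincar\'e complex. Equivalence is generated by quasi-isomorphisms over $M$ that preserve the class of $\omega$ in the complex $(\Omega^{\geq2},d+\lie_Q)$. The term $\omega_{n+2}$ is a closed form on $M$, and its class in $H^{n+2}(M,\R)$ is invariant under equivalence. We define pairs, Maslov classes and unobstructedness using $(T\cM|_M,\omega_2)$ and the trivial line bundle.

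The proof of Theorem \ref{thm:main} was written in terms of the closed $2$-form $\omega$, and it used the $\R^\times$-action only to keep the choices equivariant. With the action omitted, it shows that Theorem \ref{thm:main} holds for shifted symplectic structures with $\omega=\omega_2$. In general, there is one more obstruction.

\begin{thm}\label{thm:symplectic}
Let $\cM$ be an $n$-shifted symplectic $\N Q$-manifold with $n\geq2$.
\begin{enumerate}
\item $\cM$ is equivalent to one whose $2$-form $\omega_2$ is strictly nondegenerate if and only if it is unobstructed.
\item $\cM$ is equivalent to a degree $n$ symplectic $\N Q$-manifold if and only if it is unobstructed and $[\omega_{n+2}]=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary because they are invariant under equivalence.

(1) The modification \eqref{eqn:thicken} adds the coboundary $\pm(d+\lie_Q)d\beta$, so it makes sense for any $\omega$. As in the proof of Theorem \ref{thm:main}, we may therefore assume fullness in all degrees $k<\frac n2$. By Lemma \ref{lemma:kernel}, the kernel of the pairing is an acyclic complex $F=B\oplus\partial B$ in negative degrees. Using a complement of $F$ and a splitting of $\cM$, regard the sections of $(\partial B)^*$ as functions $y$. As $y$ runs through a local frame, the differentials of $y$ and $Qy$ restrict to a frame of $F^*$. The $Q$-invariant ideal generated by all $y$ and $Qy$ thus defines a submanifold with body $M$, whose tangent complex is complementary to $F$. Its inclusion is a quasi-isomorphism, and $\omega_2$ is strictly nondegenerate on it.

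(2) The last nonzero term $\omega_p$ is $d$-closed. It is exact, by hypothesis if $p=n+2$ and because it has positive degree otherwise. If $p\geq3$, write $\omega_p=d\sigma$ and subtract $(d+\lie_Q)\sigma$. After finitely many steps we have $\omega=\omega_2$, and the symplectic version of Theorem \ref{thm:main} applies.
\end{proof}

The case $n=2$ of this theorem is contained in \cite{ps}.

\subsection{Poissonization}
The \emph{symplectization} of an $n$-shifted contact $\N Q$-manifold $\cM$ is $(\wt\cM,Q,\omega)$. A strictification of $\cM$ is in particular a strictification of $\wt\cM$. Conversely, a trivialization of $L$ gives a section of $\wt M\to M$, along which the pair of $\wt\cM$ restricts to the pair of $\cM$. Condition \eqref{eqn:graphical} is preserved by restriction, so we obtain the assertion made about \eqref{diag}.

\begin{cor}
If $L$ is trivial, then $\cM$ has a strictification if and only if its symplectization has one, equivariant or not.
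\end{cor}

For $n=1$, the right side of \eqref{diag} is Poissonization \cite{mehta}. Degree $1$ symplectic $\N Q$-manifolds are Poisson manifolds \cite{roytenberg}, so the proof of Theorem \ref{thm:jacobi}, with $TM$ in place of $DL$, yields the following.

\begin{thm}\label{thm:poisson}
A Dirac structure $A$ on $M$ is induced from a Poisson manifold by an embedding (equivalently, by a map) transverse to the symplectic leaves if and only if $(TM,A)$ is stably graphical. For compact $M$, this holds if and only if the class of $(TM,A)$ in $KO^{-1}(M)/\eta\, KO^0(M)$ is zero.
\end{thm}

\begin{example}
Let $A$ be the Cartan--Dirac structure on $SU(2)=S^3$ \cite{sw}. In the left trivialization, $A_g$ is given by \eqref{eqn:cayley} with $a=\mathrm{Ad}_{g^{-1}}$. It is involutive for the bracket twisted by the Cartan $3$-form. That form vanishes on the leaves, which are conjugacy classes of dimension at most $2$, so $A$ is also an untwisted Dirac structure.

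The map $\mathrm{Ad}\colon S^3\to SO(3)$ represents twice a generator of $\pi_3(\mathrm O)=\Z$, while all multiples of $\eta$ are $2$-torsion. Hence the Maslov class of $A$ is nonzero, and $A$ is not induced from any Poisson manifold by a map transverse to the leaves. The associated Dirac--Jacobi structure on the trivial line bundle \cite{wade, vit:dj} has the pair $(TM,A)\oplus(\R,\R^\vee)$, and so has the same class. By Theorem \ref{thm:jacobi}, it is not induced in this way from any Jacobi bundle.
\end{example}

\end{document}
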